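\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[textheight=8.5in, textwidth=6.7in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title[Non-modular infinite products]{Hardy--Ramanujan Expansions and Sign Patterns for Non-modular Infinite Products}
\author{Claude}
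\date{Autonomous unpublished manuscript}
\keywords{Infinite products, circle method, signs of coefficients, Borel summation, index of partitions}
\subjclass[2020]{11P82, 11P55, 40G10}

\begin{document}

\begin{abstract}
We extend the expansion of Hardy and Ramanujan to every finite product of powers of symbols $(\varepsilon q^m;q^M)_\infty$, where $\varepsilon$ is a root of unity, with no assumption of modularity. The error in the $n$th coefficient is $\exp(O(n^{1/4}))$. This covers partitions into parts from any set of residue classes. We also prove a structure theorem for linear combinations of such products: for a suitable modulus, each residue class of coefficients either comes from theta products alone or has an asymptotic formula with a non-zero, exponentially large main term. It follows that a non-modular product can vanish on an arithmetic progression only because its theta factor does, and that it has $O(\sqrt x)$ other vanishing coefficients up to $x$. We apply these results to the parity of the seaweed index of partitions.
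\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A partition of $n$ is a way of writing $n$ as an unordered sum of positive integers. Many questions about partitions concern the size or sign of the coefficients of a product of symbols $(a;q)_\infty:=\prod_{j\ge0}(1-aq^j)$. Writing $(a,b;q)_\infty:=(a;q)_\infty(b;q)_\infty$, one example is
\[
G(q):=\frac{1}{(q,-q^3;q^4)_\infty}.
\]
The \emph{index} of a partition $\lambda$ of $n$ is the index of the seaweed algebra that Dergachev and Kirillov \cite{DK} attach to the pair $(\lambda,\{n\})$. Coll, Mayers, and Mayers \cite{CMM} conjectured that $G(q)$ generates the absolute difference between the numbers of partitions into odd parts with even and with odd index. Seo and Yee \cite{SY} reduced this to the non-negativity of the coefficients of $G(q)$, which was proved by Chern \cite{Chern} for large $n$ and by Craig \cite{Craig} for all $n$.

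The difficulty is that $G(q)$ is not modular. For modular products, the method of Hardy, Ramanujan, and Rademacher \cite{HR,Rad} finds every exponentially large term in the coefficients. Lehner \cite{Lehner}, Livingood \cite{Liv}, and Hagis \cite{Hagis} carried this out for partitions into parts from sets of residues that are stable under $m\mapsto-m$. Without that symmetry one has the theorem of Meinardus \cite{Mei}, the work of Grosswald \cite{Gro} for prime moduli, Chern's estimates near all roots of unity \cite{Chern}, and Wright's circle method combined with Euler--Maclaurin summation \cite{BCMO,Craig}. To our knowledge, all of these leave an error of size $e^{c\sqrt n}$ with $c>0$. They also give no main term in a residue class where the contributions of the dominant roots of unity cancel completely. We address both limitations for all products of this kind.

A \emph{periodic product} is a finite product
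\begin{equation}\label{eq:F}
F(q)=\prod_i\left(\varepsilon_iq^{m_i};q^M\right)_\infty^{-c_i},
\end{equation}
where $1\le m_i\le M$, $\varepsilon_i^M=1$, and the $c_i$ are real. Taking logarithms gives $F=F_w:=\exp L_w$, where
\begin{equation}\label{eq:w}
L_w(q):=\sum_{m,\ell\ge1}\frac{w(m,\ell)}{\ell}q^{m\ell},\qquad w(m,\ell):=\sum_{i:\ m_i\equiv m\ (\mathrm{mod}\ M)}c_i\varepsilon_i^\ell .
\end{equation}
We call $w:\Z^2\to\C$ a \emph{weight}. It is \emph{even} if $w(-m,-\ell)=w(m,\ell)$ and \emph{odd} if $w(-m,-\ell)=-w(m,\ell)$. A \emph{theta product} is a product $F_w$ with $w$ even. These are the generalized eta quotients, with real exponents allowed, and they form the classical domain of the circle method.

Let $\zeta$ be a root of unity of order $k$. As $t\to0^+$ there is an expansion
\begin{equation}\label{eq:EM}
F(\zeta e^{-t})\sim\omega_\zeta\,t^{-\beta_\zeta}\exp\left(\frac{A_\zeta}{t}+\kappa_\zeta t\right)\sum_{j\ge0}\phi_\zeta(j)t^j,\qquad\phi_\zeta(0)=1,\quad\phi_\zeta(1)=0,
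\end{equation}
which is computed in Section \ref{sec:trans}. The series in \eqref{eq:EM} usually diverges, but its Borel transform
\begin{equation}\label{eq:psi}
\psi_\zeta(\xi):=\sum_{j\ge0}\phi_\zeta(j)\frac{\xi^{j+1}}{(j+1)!}
\end{equation}
converges near $0$. We show that it continues analytically to the first quadrant with continuous boundary values on $\xi\ge0$, and we use the same symbol for these values. Put $e(x):=e^{2\pi ix}$, $K:=kM$, and $\lambda_k:=4\pi^2/K^2$, and define $\widehat w_\zeta$ and $b_\zeta(j)$ by
\[
w(m,\ell)\zeta^{m\ell}=\sum_{u,v\bmod K}\widehat w_\zeta(u,v)\,e\left(\frac{um+v\ell}{K}\right),\qquad
\sum_{j\ge0}b_\zeta(j)X^j:=\exp\Bigg(\sum_{u,v\ge1}\frac{K\widehat w_\zeta(u,v)}{u}X^{uv}\Bigg).
\]
Finally, for $B\in\C$ and $\re z>0$ we normalize the $I$-Bessel function by
\[
\cI_\nu(B,z):=\left(\frac zB\right)^{\nu/2}I_\nu\left(2\sqrt{Bz}\right)=\sum_{j\ge0}\frac{B^jz^{j+\nu}}{j!\,\Gamma(j+\nu+1)}.
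\]

\begin{theorem}\label{thm:HR}
Let $F(q)=\sum a(n)q^n$ be a periodic product. There is a constant $C$ such that, as $n\to\infty$,
\[
a(n)=\sum_{k\le n^{1/4}}\ \sum_{\zeta\text{ of order }k}\omega_\zeta\,\zeta^{-n}\sum_{\substack{j\ge0\\ j\lambda_k\le\sqrt n/k^4}}b_\zeta(j)\,\mathcal B_{\zeta,j}(n)+O\left(e^{Cn^{1/4}}\right),
\]
where
\[
\mathcal B_{\zeta,j}(n):=\int_{j\lambda_k}^{\sqrt n/k^4}\psi_\zeta(\xi-j\lambda_k)\,\cI_{\beta_\zeta+1}\left(A_\zeta-\xi,\,n+\kappa_\zeta\right)d\xi .
\]
\end{theorem}

\begin{remark}
(1) For a theta product, $A_\zeta$ is real and $\psi_\zeta(\xi)=\xi$. Two integrations by parts then turn $\mathcal B_{\zeta,j}(n)$ into the classical term $\cI_{\beta_\zeta-1}(A_\zeta-j\lambda_k,n+\kappa_\zeta)$ plus terms from the upper endpoint.

(2) For every other product, some $A_\zeta$ is not real. Then $\exp(2\sqrt{(A_\zeta-j\lambda_k)n})$ is exponentially large for every $j$, which is why the sum over $j$ lengthens with $n$. For $G(q)$ we have $A_{\pm1}=\pi^2/48$, which accounts for the main terms in \cite{Chern,Craig}, and $A_{\pm i}=-\pi^2/96\pm i\mathsf C/2$, where $\mathsf C$ is Catalan's constant.

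(3) Theorem \ref{thm:HR} is not an exact formula, and we do not prove that the exponent $1/4$ is optimal. Proposition \ref{prop:omega} identifies the obstacle. Unless $F$ is a theta product, $|\omega_\zeta|$ is infinitely often as large as $e^{ck}$, and $\sqrt n/k+k$ is smallest at $k=n^{1/4}$.
\end{remark}

Our second theorem concerns cancellation. Since partition inequalities involve differences of products, we state it for the algebra $\cP$ of finite sums $\sum h_i(q)F_{w_i}(q)$, where the $h_i\in\C(q)$ have no finite poles other than roots of unity. Let $\cT\subset\cP$ consist of the sums in which all $w_i$ are even. For $f=\sum a(n)q^n$, put $f_{r,Q}:=\sum_{n\equiv r\ (\mathrm{mod}\ Q)}a(n)q^n$.

\begin{theorem}\label{thm:classes}
For every $f=\sum a(n)q^n\in\cP$ there is a modulus $Q$ with the following property. For each $r$ with $f_{r,Q}\notin\cT$ there are $\alpha_r,\delta>0$, a real number $\nu_r$, and a non-zero finite sum $T_r(s)=\sum C_je^{i\theta_js}$ with distinct real $\theta_j$, such that
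\begin{equation}\label{eq:main}
a(n)=n^{\nu_r}e^{\alpha_r\sqrt n}\left(T_r(\sqrt n)+O(n^{-\delta})\right)\qquad\text{for } n\equiv r\pmod Q.
\end{equation}
\end{theorem}

No hypothesis is made about which roots of unity dominate. The exclusion of $\cT$ is necessary, as the example $(q;q)_\infty$ shows, and Proposition \ref{prop:lead} explains how to recognize elements of $\cT$. Oscillating main terms governed by complex dilogarithms have been found for particular series in \cite{BFG,FMRS}.

\begin{theorem}\label{thm:signs}
In Theorem \ref{thm:classes}, fix $r$ with $f_{r,Q}\notin\cT$, and let $n$ run over the class $r$ modulo $Q$.

\noindent\textnormal{(1)} The number of $n\le x$ with $a(n)=0$ is $O(\sqrt x)$.

\noindent\textnormal{(2)} If these $a(n)$ are real, then the sets on which $a(n)>0$ and $a(n)<0$ have natural densities. If $T_r$ is constant, the sign of $a(n)$ is eventually constant. If $T_r$ has no constant term, both densities are positive.

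\noindent\textnormal{(3)} Suppose that all exponents $c_i$ occurring in $f$ are rational, and that $T_r$ is non-constant with a non-zero constant term. Then some non-zero rational linear combination $V$ of values of $\im\Li_2$ at roots of unity satisfies $V^2\in\pi^4\Q$.
\end{theorem}

No number $V$ as in (3) is expected to exist. If none does, then for rational exponents the two behaviors in (2) are the only ones.

Richmond and Szekeres \cite{RS} and Andrews and Bressoud \cite{AB} found theta products whose coefficients vanish on arithmetic progressions, and many more are now known. Daniels \cite{Dan} ruled out such vanishing for certain products attached to Legendre symbols. The next result reduces the question for all periodic products to the theta case.

\begin{cor}\label{cor:zeros}
Let $F=\sum a(n)q^n$ be a periodic product that is not a theta product. Write $F=\Theta e^L$, where $\Theta$ and $L$ come from the even and odd parts of its weight, and let $d$ be the greatest common divisor of the exponents of $q$ in $L$. Fix a class modulo $d$. If the coefficients of $\Theta$ vanish on this class, then so does $a(n)$. Otherwise, for a suitable multiple $Q$ of $d$, the conclusions of Theorems \ref{thm:classes} and \ref{thm:signs} hold on each of its subclasses modulo $Q$.
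\end{cor}

We return to the index. Let $S$ be a union of residue classes to some modulus, with $\gcd S=1$. Let $e_S(n)$ and $o_S(n)$ count the partitions of $n$ with parts in $S$ whose index is even and odd, respectively. The asymptotic formulas of \cite{Chern,Craig} concern the set of odd integers.

\begin{cor}\label{cor:index}
There is a modulus $Q$ such that $e_S(n)-o_S(n)$ has an asymptotic formula \eqref{eq:main} in every class modulo $Q$. Moreover, $e_S(n)=o_S(n)$ for only $O(\sqrt x)$ integers $n\le x$.
\end{cor}

Section \ref{sec:prelim} gives an exact transformation law for $L_w$. Section \ref{sec:est} uses it to obtain estimates that are uniform in the root of unity, and to show that different non-modular factors cannot cancel. The results above are proved in Section \ref{sec:proofs}. Implied constants may depend on the given product or element of $\cP$.

\section{Preliminaries}\label{sec:prelim}

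\subsection{Weights}

The weights are exactly the functions $w:\Z^2\to\C$ that are periodic in both variables and satisfy $w(m,-\ell)=\overline{w(m,\ell)}$. Hence each weight is the sum of an even weight and an odd weight. For a root of unity $\zeta$, the weight $w_\zeta(m,\ell):=w(m,\ell)\zeta^{m\ell}$ satisfies $L_{w_\zeta}(q)=L_w(\zeta q)$, and it is even or odd if $w$ is. Thus $\cP$ and $\cT$ are stable under $q\mapsto\zeta q$, and therefore under
\[
f\mapsto f_{r,Q}=\frac1Q\sum_{\zeta^Q=1}\zeta^{-r}f(\zeta q).
\]

\subsection{Gevrey Expansions}

A function $\Phi$, holomorphic near the vertex of an open sector at $0$, has the \emph{Gevrey expansion} $\sum\phi(j)t^j$ if on each closed subsector there is a constant $C$ with
\[
\Big|\Phi(t)-\sum_{j<N}\phi(j)t^j\Big|\le C^{N+1}N!\,|t|^N
\]
for all $N$ and all small $t$. We use two standard facts \cite{Balser,LR}. First, such functions form an algebra that contains the convergent power series and is closed under exponentiation. Second, if the sector has opening greater than $\pi$ and the expansion is zero, then $\Phi=0$ (Watson's uniqueness theorem).

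Our basic example is
\[
E(z):=\frac1{2\pi i}\int_{\re s=3/2}\frac{\pi\,\Gamma(s)}{\sin\pi s}z^{-s}\,ds,\qquad|\arg z|<\frac{3\pi}2 .
\]
By Mellin inversion, $E(z)=-\int_0^\infty xe^{-zx}(1+x)^{-1}dx$ for $z>0$. Rotating the ray of integration and expanding $(1+x)^{-1}$ gives, for $N\ge2$ and all $z$ with $|\arg z|\le\frac{3\pi}2-\eta$,
\begin{equation}\label{eq:Ebound}
\Big|E(z)+\sum_{j=2}^{N-1}(j-1)!\,(-z)^{-j}\Big|\le C_\eta^N N!\,|z|^{-N}.
\end{equation}
Since $e^{\pi is}-e^{-\pi is}=2i\sin\pi s$, the definition also gives
\begin{equation}\label{eq:Ejump}
E(e^{-\pi i}z)-E(e^{\pi i}z)=2\pi i\,e^{-z},\qquad|\arg z|<\frac\pi2 .
\end{equation}

\subsection{The Transformation Law}\label{sec:trans}

Let $w$ be a weight of period $K$, with Fourier coefficients $\widehat w(u,v)$ normalized as in the introduction, and put $\lambda:=4\pi^2/K^2$. Writing $Z(s,x)$ for the Hurwitz zeta function, define
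\[
D(s):=\sum_{m,\ell\ge1}\frac{w(m,\ell)}{m^s\ell^{s+1}}=K^{-2s-1}\sum_{m,\ell=1}^Kw(m,\ell)\,Z\left(s,\frac mK\right)Z\left(s+1,\frac\ell K\right).
\]
Let $w_1(\ell)$ and $w_2(m)$ be the averages of $w(m,\ell)$ over $m$ and over $\ell$, respectively. The only possible poles of $D$ are simple poles at $1$ and $0$, with residues
\begin{equation}\label{eq:Abeta}
A=\sum_{\ell\ge1}\frac{w_1(\ell)}{\ell^2},\qquad\beta=\sum_{m=1}^Kw_2(m)\left(\frac12-\frac mK\right).
\end{equation}
The number $\beta$ is real. The number $A$ is real if $w$ is even and purely imaginary if $w$ is odd. Let $\gamma$ be the coefficient of $1/s$ in the Laurent series of $\Gamma(s)D(s)$ at $0$, and put $\kappa:=-D(-1)$.

On the sectors $S^\pm:=\{|\arg t\mp\frac\pi2|<\pi\}$, which have opening $2\pi$, define
\[
R^\pm(t):=\sum_{uv<0}\frac{K\widehat w(u,v)}{2\pi iu}E\left(\frac{\lambda|uv|}{t}\right)+\sum_{uv>0}\frac{K\widehat w(u,v)}{2\pi iu}E\left(\frac{e^{\pm\pi i}\lambda uv}{t}\right),
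\]
where $u,v\in\Z$. For $\re t>0$ define
\[
\Lambda^\pm(t):=\sum_{u,v\ge1}\frac{K\widehat w(\pm u,\pm v)}{u}e^{-\lambda uv/t}.
\]
The next proposition is a form of the modular property of the quantum dilogarithm \cite{Fad}. Closely related statements about Borel sums appear in \cite{FR,AM}. We give a proof, by the Mellin transform method of \cite{Gro,Chern}, because we need this explicit shape.

\begin{prop}\label{prop:trans}
For $\re t>0$ and either sign,
\begin{equation}\label{eq:trans}
L_w(e^{-t})=\frac At-\beta\Log t+\gamma+\kappa t+R^\pm(t)+\Lambda^\pm(t).
\end{equation}
The functions $R^\pm$ are holomorphic on $S^\pm$ and have the same Gevrey expansion, which is divisible by $t^2$. If $w$ is even, then $R^\pm=0$. If $w$ is odd, then $R^--R^+=2\Lambda^+$ for $\re t>0$.
\end{prop}

\begin{proof}
We have $L_w(e^{-t})=\frac1{2\pi i}\int_{\re s=2}\Gamma(s)D(s)t^{-s}ds$, and $D$ has polynomial growth in vertical strips. Move the line to $\re s=-3/2$. The poles at $1,0,-1$ give the first four terms of \eqref{eq:trans}. To treat the remaining integral, write
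\[
D(s)=\sum_{u,v\bmod K}\widehat w(u,v)\Li_s(e(u/K))\Li_{s+1}(e(v/K))
\]
and apply Hurwitz's formula $\Li_s(e(x))=\Gamma(1-s)\sum_{0\ne y\in x+\Z}(-2\pi iy)^{s-1}$, valid for $\re s<0$. For $\re s=3/2$ this yields
\[
\Gamma(-s)D(-s)t^s=\frac{\pi\,\Gamma(s)}{\sin\pi s}\sum_{u,v\ne0}\frac{K\widehat w(u,v)}{2\pi iu}\,z_{u,v}^{-s},
\]
where $|z_{u,v}|=\lambda|uv/t|$ and $\arg z_{u,v}=-\frac\pi2(\sgn u+\sgn v)-\arg t$. By absolute convergence, the remaining integral is $\sum_{u,v\neq0}\frac{K\widehat w(u,v)}{2\pi iu}E(z_{u,v})$. Applying \eqref{eq:Ejump} to the terms with $u,v>0$ turns this into $R^++\Lambda^+$. Applying it to the terms with $u,v<0$ gives $R^-+\Lambda^-$.

The Gevrey expansions follow by summing \eqref{eq:Ebound}. They agree because the integer powers of $z$ in \eqref{eq:Ebound} are single-valued. If $w$ is even, so is $\widehat w$, and the terms $(u,v)$ and $(-u,-v)$ of $R^\pm$ cancel. If $w$ is odd, then $\Lambda^-=-\Lambda^+$.
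\end{proof}

For a weight $w$ of period $M$ and $\zeta$ of order $k$, a subscript $\zeta$ marks the objects attached to $w_\zeta$ with $K=kM$. Thus \eqref{eq:EM} holds with $\omega_\zeta=e^{\gamma_\zeta}$. The series $\sum\phi_\zeta(j)t^j$ is the Gevrey expansion of $\exp R_\zeta^\pm$, and $\exp\Lambda^+_\zeta(t)=\sum b_\zeta(j)e^{-j\lambda_k/t}$. Moving the line of integration further left expresses the $\phi_\zeta(j)$ through Bernoulli polynomials:
\[
\kappa_\zeta t+\log\sum_{j\ge0}\phi_\zeta(j)t^j=\sum_{j\ge1}\frac{(-t)^jK^{2j-1}}{j\,(j+1)!}\sum_{m,\ell=1}^Kw_\zeta(m,\ell)B_{j+1}\left(\frac mK\right)B_j\left(\frac\ell K\right).
\]
If $\zeta^M$ has order $k'$, then \eqref{eq:Abeta} gives, for the product \eqref{eq:F},
\begin{equation}\label{eq:A}
A_\zeta=\frac1{Mk'^2}\sum_ic_i\Li_2\left((\varepsilon_i\zeta^{m_i})^{k'}\right).
\end{equation}

\section{Estimates of Key Terms}\label{sec:est}

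\subsection{Minor Arc Bounds}

Fix a weight $w$ of period $M$, and let $\|x\|$ be the distance from $x$ to $\Z$.

\begin{lemma}\label{lem:minor}
Let $P\ge3$ and $|q|=e^{-y}$ with $P^{-3}\le y\le1$. Suppose that $|t|\ge1/(k^2P)$ whenever $q=\zeta e^{-t}$ with $\zeta$ a root of unity of order $k$. Then $L_w(q)\ll P$.
\end{lemma}

\begin{proof}
Write $q=e^{-y}e(\varphi/M)$. Summing over $m$ in \eqref{eq:w} gives
\[
L_w(q)\ll\sum_{\ell\ge1}\frac{e^{-\ell y}}{\ell\,|1-q^{M\ell}|}\ll1+\sum_{\ell\le1/y}\frac1{\ell\,(\ell y+\|\ell\varphi\|)}.
\]
Let $h_i/k_i$ be the convergents of $\varphi$, with $k_{i+1}=\infty$ after the last one if $\varphi$ is rational. Then $\eta_i:=|k_i\varphi-h_i|$ satisfies $1/(2k_{i+1})\le\eta_i\le1/k_{i+1}$. Split the last sum into the $O(\log P)$ ranges $k_i/2\le\ell<k_{i+1}/2$. In such a range, $|\ell\varphi-\ell h_i/k_i|<1/(2k_i)$.

If $k_i\nmid\ell$, it follows that $\|\ell\varphi\|\ge\frac12\|\ell h_i/k_i\|$. The $j$th block of $k_i$ consecutive integers therefore contributes $O(j^{-1}\log P)$, and all such $\ell$ contribute $O(\log^3P)$ in total.

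If $\ell=jk_i$, then $\|\ell\varphi\|=j\eta_i$. These $\ell$ contribute $O(X_i)$, where $X_i:=1/(k_i^2y+k_i\eta_i)$. The hypothesis for $\zeta=e(h_i/(Mk_i))$ gives $X_i\ll P$. We also have $X_i\le2k_{i+1}/k_i$ and $X_i\le P^3/k_i^2$. By the last bound, the indices with $k_i>P^{3/2}$ contribute $O(1)$. Only one index has $k_i\le P^{3/2}<k_{i+1}$. For the earlier indices the ratios $k_{i+1}/k_i$ have product at most $P^{3/2}$, so at most three of them exceed $\sqrt P$. Hence $\sum X_i\ll P+\sqrt P\log P\ll P$.
\end{proof}

\subsection{Major Arc Bounds}

\begin{lemma}\label{lem:uniform}
Uniformly for roots of unity $\zeta$ of order $k$ and for $\re t>0$, we have
\[
A_\zeta\ll k^{-2},\quad\beta_\zeta\ll1,\quad\kappa_\zeta\ll k^2,\quad\gamma_\zeta\ll k,\quad
|R_\zeta^+(t)|+|\Lambda_\zeta^+(t)|\ll k^4|t|^2+\frac{k^2}{\re(1/t)}.
\]
\end{lemma}

\begin{proof}
Write $\zeta=e(h/k)$. The average of $w_\zeta$ over $m$ vanishes unless $k\mid M\ell$, and its average over $\ell$ vanishes unless $k\mid Mm$. So \eqref{eq:Abeta} gives the first two bounds.

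The number $\kappa_\zeta$ is the value at $s=-1$ of $\sum_{\ell=1}^KB_1(\ell/K)\sum_{m\ge1}w_\zeta(m,\ell)m^{-s}$. The inner sum is a combination, with bounded coefficients, of $\Li_s(e(x))$ for $x=h\ell/k+j/M$ with $0\le j<M$. Each $x\in K^{-1}\Z/\Z$ occurs at most $M^2$ times, and $\Li_{-1}(e(x))\ll\|x\|^{-2}$ for $x\notin\Z$. Hence $\kappa_\zeta\ll k^2$.

If $hh'\equiv1\pmod k$, then $\zeta^{m\ell}=k^{-1}\sum_{u,v\bmod k}e((um+v\ell-h'uv)/k)$. It follows that $K\widehat w_\zeta\ll1$, and so $\Lambda_\zeta^\pm(t)\ll k^2/\re(1/t)$. When $\pm\im t\ge0$, all arguments $z$ of $E$ in $R_\zeta^\pm(t)$ satisfy $|\arg z|\le\pi$, so \eqref{eq:Ebound} with $N=2$ gives $R_\zeta^\pm(t)\ll k^4|t|^2$. Since $R_\zeta^+=R_\zeta^-+\Lambda_\zeta^--\Lambda_\zeta^+$, the last bound follows.

Finally, $q=\zeta e^{-1/k^2}$ satisfies the hypothesis of Lemma \ref{lem:minor} with $P=3k$, because a root of unity of order $k_1<k$ is at angular distance at least $2\pi/(kk_1)$ from $\zeta$. Hence $L_w(q)\ll k$, and \eqref{eq:trans} at $t=k^{-2}$ gives $\gamma_\zeta\ll k$.
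\end{proof}

We now write $F$ near $\zeta$ as a continuous superposition of exponentials. Continuous principal parts also occur in the circle method for mixed mock modular forms \cite{BM}.

\begin{prop}\label{prop:laplace}
The series \eqref{eq:psi} converges near $0$ and continues analytically to the open first quadrant, with continuous boundary values on $\xi\ge0$. Put $\Psi_\zeta(\xi):=\sum_{0\le j\le\xi/\lambda_k}b_\zeta(j)\psi_\zeta(\xi-j\lambda_k)$. Then for $\re t>0$,
\begin{equation}\label{eq:laplace}
F(\zeta e^{-t})=\omega_\zeta\,t^{-\beta_\zeta-2}e^{\kappa_\zeta t}\int_0^\infty\Psi_\zeta(\xi)\,e^{(A_\zeta-\xi)/t}\,d\xi .
\end{equation}
If $P\ge\max(k,3)$ and $\sigma=k^4/(2P)$, then $|\Psi_\zeta(\xi)|\le\exp(O(P)+\sigma\xi)$, uniformly in $\zeta$, $P$, and $\xi\geq0$.
\end{prop}

\begin{proof}
Put $\Phi(\tau):=\exp R_\zeta^+(1/\tau)$ for $-\frac{3\pi}2<\arg\tau<\frac\pi2$. This function is bounded away from the origin on closed subsectors. By Lemma \ref{lem:uniform} it is also bounded on each half-plane $\re\tau\ge\sigma>0$. By Laplace inversion,
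\[
\psi(\xi):=\frac1{2\pi i}\int_{\re\tau=\sigma}\Phi(\tau)e^{\xi\tau}\frac{d\tau}{\tau^2}
\]
is independent of $\sigma$, vanishes for $\xi\le0$, and has Laplace transform $\tau^{-2}\Phi(\tau)$.

For $\xi\ge0$, we may replace the part of the line below $\sigma-i$ by the horizontal ray arriving at $\sigma-i$ from the left. The new integral is continuous on the closed first quadrant and holomorphic inside it. For $\arg\xi=\pi/4$ we may further turn the vertical ray to the direction $3\pi/8$, so that the path lies in a closed subsector. Now insert $N$ terms of the Gevrey expansion of $\Phi$ and dilate the path by $N/|\xi|$. By Hankel's formula,
\[
\psi(\xi)=\sum_{j<N}\phi_\zeta(j)\frac{\xi^{j+1}}{(j+1)!}+O\left((C|\xi|)^{N+1}\right),
\]
with constants depending on $\zeta$ but not on $N$. Letting $N\to\infty$ shows that $\psi$ is the required continuation of \eqref{eq:psi}.

Put $H(\tau):=\Phi(\tau)\sum b_\zeta(j)e^{-j\lambda_k\tau}$. The series converges absolutely for $\re\tau>0$, so
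\begin{equation}\label{eq:Psi}
\Psi_\zeta(\xi)=\frac1{2\pi i}\int_{\re\tau=\sigma}H(\tau)e^{\xi\tau}\frac{d\tau}{\tau^2},
\end{equation}
and $\Psi_\zeta$ has Laplace transform $\tau^{-2}H(\tau)$. Together with \eqref{eq:trans}, this proves \eqref{eq:laplace}.

Now take $\sigma=k^4/(2P)$. By \eqref{eq:Psi}, it remains to show that $R_\zeta^+(t)+\Lambda_\zeta^+(t)\ll P$ when $t=1/\tau$ and $\re\tau=\sigma$. If $|\tau|\ge k^2$, this follows from Lemma \ref{lem:uniform}. If $|\tau|<k^2$, then $\re t>1/(2P)$ and $k^{-2}<|t|\le2P/k^4$. The trivial estimate gives $L_w(\zeta e^{-t})\ll1/\re t\ll P$. The first four terms on the right of \eqref{eq:trans} are $O(P)$ by Lemma \ref{lem:uniform}, and the claim follows.
\end{proof}

\subsection{Non-cancellation of Main Terms}

\begin{lemma}\label{lem:odd}
Let $w$ be an odd weight with $L_w\ne0$. Then $A_\zeta$ is not real for some root of unity $\zeta$, and $\Lambda^+\ne0$.
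\end{lemma}

\begin{proof}
Every $A_\zeta$ is purely imaginary, so for the first claim it suffices to show that they do not all vanish. Write $L_w=\sum g(N)q^N$, where $g(N)=\sum_{\ell\mid N}w(N/\ell,\ell)/\ell$. Since $A_\zeta=\lim_{t\to0^+}tL_w(\zeta e^{-t})$, the vanishing of all $A_\zeta$ would imply
\begin{equation}\label{eq:mean}
\lim_{t\to0^+}Qt\sum_{N\equiv N_0\ (\mathrm{mod}\ Q)}g(N)e^{-Nt}=0
\end{equation}
for all $N_0$ and $Q$. Choose $N_0$ with $g(N_0)\ne0$, an integer $Y\ge N_0$, and $Q=M\cdot Y!$. For $N$ in this progression, the divisors $\ell\le Y$ contribute exactly $g(N_0)$ to $g(N)$. A given $\ell>Y$ divides no term of the progression unless $\gcd(\ell,Q)\mid N_0$, and then it divides a proportion $\gcd(\ell,Q)/\ell\le N_0/\ell$ of the terms. By dominated convergence, the limit in \eqref{eq:mean} is $g(N_0)+O(N_0/Y)$. This is non-zero for large $Y$.

If $\Lambda^+=0$, then \eqref{eq:trans} continues $L_w(e^{-t})$ holomorphically across the positive imaginary axis. On this axis $e^{-t}$ passes through every root of unity, so all $A_\zeta$ vanish. This contradicts the first claim.
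\end{proof}

Let $\cO$ be the ring of finite sums of functions $t^\nu p(t)$, where $\nu$ is real and $p$ is a convergent power series. The next proof follows Artin's proof of the independence of characters. The passage from $R^+$ to $R^-$ plays the role of an automorphism, as is usual in differential Galois theory.

\begin{lemma}\label{lem:indep}
Let $w_1,\dots,w_N$ be odd weights for which the series $L_{w_i}$ are distinct, and let $R_i^\pm$ be the associated functions. If $p_1,\dots,p_N\in\cO$ are not all zero, then the asymptotic expansion of $\sum p_i\exp R_i^+$ in real powers of $t$ is not zero.
\end{lemma}

\begin{proof}
Use a common period for the weights. Call $(p_i)$ a \emph{relation} if this expansion is zero. If a non-zero relation exists, then separating exponents modulo $\Z$ gives one in which all $p_i$ are convergent power series. Choose such a relation with as few non-zero entries as possible, and discard the other indices. At least two indices remain.

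Both functions $\sum p_i\exp R_i^\pm$ have Gevrey expansion zero on sectors of opening $2\pi$. By Watson's theorem, both vanish identically. For small $t>0$, put $X=e^{-\lambda/t}$. Proposition \ref{prop:trans} gives
\[
\exp R_i^-=\exp R_i^+\cdot\exp(2\Lambda_i^+)=\exp R_i^+\cdot\sum_{j\ge0}d_i(j)X^j
\]
for certain constants $d_i(j)$. By Lemma \ref{lem:odd}, applied to the differences of the weights, the $\Lambda_i^+$ are distinct. So there is a least $j$ for which $d_i(j)$ depends on $i$. In the identity $\sum p_i\exp R_i^-=0$, the terms with lower powers of $X$ are multiples of $\sum p_i\exp R_i^+=0$. Dividing by $X^j$, we obtain
\[
\sum_id_i(j)p_i\exp R_i^+=O(X).
\]
Thus $(d_i(j)p_i)$ is a relation that is not proportional to $(p_i)$. Subtracting a suitable constant multiple of $(p_i)$ gives a shorter non-zero relation, a contradiction.
\end{proof}

By splitting weights into even and odd parts, we can write any $f\in\cP$ in \emph{reduced form}
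\begin{equation}\label{eq:reduced}
f=\sum_i\Theta_ie^{L_i},
\end{equation}
where $0\ne\Theta_i\in\cT$ and the $L_i$ are distinct series attached to odd weights. One of the $L_i$ may be zero.

\begin{prop}\label{prop:lead}
Each term $\Theta e^L$ of a reduced form has an \emph{exponent}
\[
B:=\lim_{t\to0^+}t\left(\log|\Theta(e^{-t})|+L(e^{-t})\right)\in\C .
\]
For each exponent $B$, let $f_B$ be the sum of the terms of \eqref{eq:reduced} with that exponent. Then there are $c_B\ne0$, a real number $\nu_B$, and $\delta>0$ such that
\begin{equation}\label{eq:lead}
f_B(e^{-t})=c_B\,t^{\nu_B}e^{B/t}\left(1+O(|t|^\delta)\right)
\end{equation}
as $t\to0$ in any sector $|\arg t|\le\frac\pi2-\eta$. The reduced form is unique. In particular, $f\in\cT$ if and only if no non-zero $L_i$ occurs in it.
\end{prop}

\begin{proof}
Proposition \ref{prop:trans} for even weights gives a convergent expansion $\Theta(e^{-t})=\sum_xp_x(t)e^{x/t}$ with $p_x\in\cO$. Here $x$ runs over a finite union of real progressions $\{A-j\lambda:j\ge0\}$. Since $\Theta\ne0$, there is a largest $x$ with $p_x\ne0$. Multiplying by the exponential of \eqref{eq:trans} for $L$, we find that $B$ is the sum of this $x$ and the number $A$ attached to $L$, and that
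\[
(\Theta e^L)(e^{-t})=e^{B/t}\left(p(t)\exp R^+(t)+O(e^{-c/|t|})\right)
\]
in the sector, with $0\ne p\in\cO$ and $c>0$. Summing over the terms with exponent $B$ and applying Lemma \ref{lem:indep} gives \eqref{eq:lead}.

On a ray where the numbers $\re(B/t)$ are distinct, one $f_B$ dominates the others. So a non-empty reduced form is never zero, which proves uniqueness.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:HR}}

Put $P:=n^{1/4}$, $y:=P^{-3}$, and $\rho_k:=1/(k^2P)$. We apply Cauchy's formula on the circle $|q|=e^{-y}$, where $|q|^{-n}=e^P$. For $\zeta$ of order $k\le P$, the major arc at $\zeta$ consists of the points $\zeta e^{-t}$ with $\re t=y$ and $|t|\le\rho_k$. These arcs are disjoint, since $\rho_k+\rho_{k_1}\le2/(kk_1)$ for $k,k_1\le P$. For $k>P$ we have $y>\rho_k$, so Lemma \ref{lem:minor} applies on the rest of the circle. Hence
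\[
a(n)=\sum_{k\le P}\ \sum_{\zeta\text{ of order }k}\frac{\zeta^{-n}}{2\pi i}\int F(\zeta e^{-t})e^{nt}\,dt+O\left(e^{O(P)}\right).
\]
By Cauchy's theorem, each integral may be taken counterclockwise along the circular arc $\mathcal C_k:=\{|t|=\rho_k,\ \re t\ge y\}$. There are at most $P^2$ integrals, so it suffices to evaluate each one with a uniform error $e^{O(P)}$.

Fix $\zeta$, and write $\rho:=\rho_k$, $\sigma:=k^4/(2P)$, and $\Xi:=n\rho^2=\sqrt n/k^4$. Then $y/\rho^2=2\sigma$ and $\sigma\Xi=P/2$. On the whole circle $|t|=\rho$, Lemma \ref{lem:uniform} gives
\begin{equation}\label{eq:circle}
\left|\omega_\zeta t^{-\beta_\zeta-2}\exp\left((n+\kappa_\zeta)t+\frac{A_\zeta-\xi}t\right)\right|\le\exp\left(O(P)+(\Xi-\xi)\frac{\re t}{\rho^2}\right).
\end{equation}
Insert \eqref{eq:laplace} and split the $\xi$-integral at $\Xi$. On $\mathcal C_k$ we have $\re t/\rho^2\ge2\sigma$. By Proposition \ref{prop:laplace}, the range $\xi>\Xi$ contributes at most
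\[
e^{O(P)}\int_\Xi^\infty e^{\sigma\xi-2\sigma(\xi-\Xi)}\,d\xi\le e^{O(P)}.
\]

For $\xi\le\Xi$, we extend $\mathcal C_k$ to the Hankel contour $\mathcal H$ made of the circle $|t|=\rho$ and the two sides of $(-\infty,-\rho]$. In this range $|\Psi_\zeta(\xi)|\le e^{O(P)}$. On the added part of the circle we have $\re t/\rho^2\le2\sigma$, so \eqref{eq:circle} is at most $e^{O(P)}$. At $t=-x$ with $x\ge\rho$ we have $\xi/x\le n\rho$, so the left side of \eqref{eq:circle} is at most
\[
e^{O(P)}x^{-\beta_\zeta-2}\exp\left(-(n-|\kappa_\zeta|)(x-\rho)\right).
\]
Since $\kappa_\zeta\ll\sqrt n$ and $\beta_\zeta\ll1$, the added paths contribute at most $e^{O(P)}$.

Finally, expanding $e^{B/t}$ and using Hankel's formula gives
\[
\frac1{2\pi i}\int_{\mathcal H}t^{-\nu-1}e^{zt+B/t}\,dt=\cI_\nu(B,z).
\]
Up to an admissible error, the arc at $\zeta$ therefore contributes
\[
\omega_\zeta\zeta^{-n}\int_0^\Xi\Psi_\zeta(\xi)\,\cI_{\beta_\zeta+1}(A_\zeta-\xi,n+\kappa_\zeta)\,d\xi .
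\]
Inserting the definition of $\Psi_\zeta$ proves the theorem. \qed

\medskip

We next justify the remark on the multipliers. Similar growth is known for finite Pochhammer symbols at roots of unity \cite{BD}.

\begin{prop}\label{prop:omega}
If $F$ is not a theta product, there are $c>0$ and infinitely many roots of unity $\zeta$ with $|\omega_\zeta|\ge e^{ck}$, where $k$ is the order of $\zeta$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:odd}, there is a reduced fraction $h_0/k_0$ such that $\zeta_0=e(h_0/k_0)$ has $\im A_{\zeta_0}\ne0$. Let $\zeta=e(h/k)$ with $hk_0-h_0k=\pm1$ and $k\to\infty$. Then $\zeta e^{-1/k^2}=\zeta_0e^{-t}$ with $t=k^{-2}\mp2\pi i/(kk_0)$. We have $\re(1/t)\asymp1$ and $\im(1/t)=\pm kk_0/(2\pi)+O(1)$. Evaluating $\log|F|$ at this point by \eqref{eq:trans}, once at $\zeta$ and once at $\zeta_0$, and using Lemma \ref{lem:uniform}, we get
\[
\log|\omega_\zeta|=\mp\frac{kk_0}{2\pi}\im A_{\zeta_0}+O(\log k).
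\]
One of the two choices of sign gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:classes}}

The main point is to choose $Q$. Enlarging $Q$ improves the minor arc bound, but it could create new cancellation among the major arcs. We prevent this by finding a non-real exponent that survives in every subclass.

Write $f$ in reduced form \eqref{eq:reduced}. Comparing lowest coefficients shows that only finitely many roots of unity $\zeta$ satisfy $L_i(\zeta q)=L_j(q)\ne0$ for some $i,j$. Let $Q_0$ be a common multiple of their orders. If $f_{r,Q_0}\in\cT$, then $f_{r,Q}\in\cT$ for every multiple $Q$ of $Q_0$, so such classes may be ignored.

For each remaining class $r$ modulo $Q_0$, choose a term $\Theta e^L$ with $L\ne0$ in the reduced form of $f_{r,Q_0}$. By Lemma \ref{lem:odd}, there is a root of unity $\zeta_r$ such that the exponent $B_r$ of $(\Theta e^L)(\zeta_rq)$ is not real. Taking square roots with non-negative real part, we have
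\[
x_*:=\min_r\re\sqrt{B_r}>0 .
\]
Fix a presentation $f=\sum h_iF_{w_i}$, let $C$ be an implied constant in Lemma \ref{lem:minor} valid for all $w_i$, and put $\eta:=x_*/(2C)$. Let $Q$ be any common multiple of $Q_0$, of the orders of the $\zeta_r$, and of all positive integers $k\le(\eta x_*)^{-1/2}$.

Fix a class $r$ modulo $Q$ with $f_{r,Q_0}\notin\cT$, and put $g:=f_{r,Q}$. Then
\[
g(q)=\frac{Q_0}Q\sum_\zeta\zeta^{-r}f_{r,Q_0}(\zeta q),
\]
where $\zeta$ runs over representatives of the $Q$th roots of unity modulo the $Q_0$th roots of unity, chosen to include $\zeta_r$. Every series $L$ in the reduced form of $f_{r,Q_0}$ is some $L_i(\varepsilon q)$ with $\varepsilon^{Q_0}=1$. By the choice of $Q_0$, different summands therefore have no non-zero series $L$ in common. So the reduced form of $g$ contains a non-zero multiple of $(\Theta e^L)(\zeta_rq)$. Thus $g\notin\cT$, and
\[
x:=\max\left\{\re\sqrt B:\ B\text{ an exponent of }g\right\}\ge x_* .
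\]

Let $n\equiv r\pmod Q$ be large, and apply Cauchy's formula to $f$ on $|q|=e^{-x/\sqrt n}$. Fix $H$ larger than $1/\eta$ and all $|\sqrt B|$. As major arcs take the points $q=\zeta e^{-z/\sqrt n}$ with $\zeta^Q=1$, $z=x+is$, and $|s|\le H$. Elsewhere Lemma \ref{lem:minor} applies with $P=\eta\sqrt n$. Indeed, $|t|\ge H/\sqrt n$ if $k\mid Q$, and otherwise $k^2|t|\ge k^2x_*/\sqrt n\ge1/P$. Hence $f(q)\ll n^{O(1)}e^{x\sqrt n/2}$ off the major arcs, and
\begin{equation}\label{eq:saddle}
a(n)=\frac Q{2\pi\sqrt n}\sum_B\int_{-H}^Hg_B\left(e^{-z/\sqrt n}\right)e^{z\sqrt n}\,ds+O\left(n^{O(1)}e^{3x\sqrt n/2}\right).
\end{equation}

By \eqref{eq:lead}, the integrand is $c_B(z/\sqrt n)^{\nu_B}e^{(z+B/z)\sqrt n}(1+O(n^{-\delta/2}))$. Put $z_B:=\sqrt B$. The point $1/z$ lies on the circle with center and radius $1/(2x)$, so
\[
\re\frac Bz\le\frac{\re B+|B|}{2x}=\frac{(\re z_B)^2}{x}.
\]
The terms with $\re z_B<x$ are therefore exponentially smaller than $e^{2x\sqrt n}$. If $\re z_B=x$, then
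\[
z+\frac Bz=2z_B-\frac{(s-\im z_B)^2}{z},
\]
and $\re(1/z)$ is bounded below by a positive constant on the segment. By Laplace's method, after decreasing $\delta$, this term of \eqref{eq:saddle} is
\begin{equation}\label{eq:term}
\frac{Qc_Bz_B^{\nu_B+1/2}}{2\sqrt\pi}\,n^{-\nu_B/2-3/4}\,e^{2z_B\sqrt n}\left(1+O(n^{-\delta})\right).
\end{equation}
Among these terms, keep those with the least $\nu_B$. Their numbers $z_B$ are distinct and have the same real part, so the frequencies $2\im z_B$ are distinct. This proves \eqref{eq:main} with $\alpha_r=2x$. \qed

\subsection{Proof of Theorem \ref{thm:signs}}

Write $T_r(s)=\sum_{j=1}^NC_je^{2is\im z_j}$, where the $C_j$ are non-zero and the $z_j$ are the numbers $z_B$ just retained.

(1) Put $\nabla a(n):=a(n)-a(n-Q)$. The factor $(1-q^Q)^m$ is bounded, and it equals $(Qz/\sqrt n)^m(1+O(n^{-1/2}))$ on the major arcs. Inserting it in the argument above gives
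\[
\nabla^ma(n)=Q^mn^{\nu_r-m/2}e^{\alpha_r\sqrt n}\left(U_m(\sqrt n)+o(1)\right),\qquad U_m(s):=\sum_jC_jz_j^me^{2is\im z_j}.
\]
The Vandermonde matrix of the $z_j$ is invertible, so $\max_{0\le m<N}|U_m(s)|\ge c>0$ for all real $s$. The $U_m$ have bounded derivatives. Hence we can divide the positive axis into intervals $J$ of one fixed length, on each of which $\re(\varepsilon U_m)\ge c/2$ for some $m<N$ and some $\varepsilon$ with $|\varepsilon|=1$.

For all but finitely many $J$, the real sequence $\re(\varepsilon a(n))$ then has positive $m$th differences while $\sqrt n\in J$. A divided difference at any $m+1$ of these integers $n$ is a convex combination of divided differences at consecutive ones, so it is positive. Thus $a(n)$ vanishes at no more than $m$ of them. Since $O(\sqrt x)$ intervals cover the range $n\le x$, part (1) follows.

(2) The gaps between the numbers $\sqrt n$ tend to $0$, so $\im T_r(s)\to0$ as $s\to\infty$. As $T_r$ is almost periodic, it is real. Let $\mathbb T$ be the closure of the image of $s\mapsto(e^{2is\im z_j})_j$, which is a connected torus. For real $\theta\ne0$, the numbers $\theta\sqrt n$ are uniformly distributed modulo $1$ along any progression, by Fej\'er's theorem. By Weyl's criterion, the images of the numbers $\sqrt n$ are uniformly distributed in $\mathbb T$.

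Now $T_r$ defines a non-zero real-analytic function on $\mathbb T$, whose zero set has measure zero. By \eqref{eq:main}, the relative densities of the two signs are the measures of the sets on which this function is positive and negative. If $T_r$ has no constant term, its mean is zero and both sets have positive measure. The case of constant $T_r$ is immediate from \eqref{eq:main}.

(3) Rationality of the $c_i$ is preserved by $w\mapsto w_\zeta$ and by taking even and odd parts. The real part of $\Li_2$ at a root of unity lies in $\pi^2\Q$. By \eqref{eq:A} and the proof of Proposition \ref{prop:lead}, every exponent $B$ therefore has $\re B\in\pi^2\Q$, while $\im B$ is a rational combination of values of $\im\Li_2$ at roots of unity. The hypothesis provides an exponent $B_0>0$ and a non-real exponent $B$ with $\re\sqrt B=\sqrt{B_0}$. Then $V:=\im B$ satisfies $V^2=4B_0(B_0-\re B)\in\pi^4\Q$. \qed

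\subsection{Proofs of Corollaries \ref{cor:zeros} and \ref{cor:index}}

\begin{proof}[Proof of Corollary \ref{cor:zeros}]
We have $L\ne0$, since $F$ is not a theta product. The identity $L(\zeta q)=L(q)$ holds exactly when $\zeta^d=1$, so we may take $Q_0=d$ in the proof of Theorem \ref{thm:classes}. Since $e^L$ is a series in $q^d$, we have $F_{r,d}=\Theta_{r,d}\,e^L$. If $\Theta_{r,d}=0$, this vanishes. Otherwise it is not in $\cT$ by Proposition \ref{prop:lead}, and that proof applies to every subclass modulo $Q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:index}]
We argue first as in \cite{SY}. By \cite{DK}, the index in $\mathfrak{gl}_n$ is twice the number of cycles plus the number of paths in the associated meander graph, where isolated points count as paths. In $\mathfrak{sl}_n$ it is one less. The ends of the paths correspond to the odd parts of $\lambda$ and of $\{n\}$. So, up to a non-zero factor depending only on the parity of $n$, the number $e_S(n)-o_S(n)$ is the coefficient of $q^n$ in
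\[
F(q)=\prod_{\substack{0<m\in S\\ m\text{ odd}}}\frac1{1-iq^m}\prod_{\substack{0<m\in S\\ m\text{ even}}}\frac1{1-q^m}.
\]
The odd part $w^-(m,\ell)$ of the weight of $F$ is $\frac12(1_S(m)i^\ell-1_S(-m)i^{-\ell})$ for odd $m$, and $\frac12(1_S(m)-1_S(-m))$ for even $m$. In both cases, $w^-(m,1)=0$ implies that $w^-(m,\ell)=0$ for all $\ell$.

Suppose that $L=L_{w^-}$ is a series in $q^d$. Then $w^-(m,1)=0$ for all positive $m$ with $d\nmid m$, since at the least exception $m$ the coefficient of $q^m$ in $L$ would be $w^-(m,1)$. In particular, $d$ divides every positive odd element of $S$. Such elements exist because $\gcd S=1$, so $d$ cannot be arbitrary. Thus $L\ne0$, and $F$ is not a theta product by Proposition \ref{prop:lead}.

With $d$ as in Corollary \ref{cor:zeros}, it follows that $F$ is a series in $q^d$ times $\prod(1-q^m)^{-1}$, taken over the positive $m\in S$ with $d\nmid m$. These $m$ generate $\Z/d\Z$, so this last product has non-zero coefficients in every class modulo $d$. Hence no $F_{r,d}$ vanishes. Corollary \ref{cor:zeros}, with $Q$ taken even, completes the proof.
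\end{proof}

\begin{example}
For unrestricted partitions we have $F(q)=(iq,q^2;q^2)_\infty^{-1}$. By \eqref{eq:Abeta}, $A_{\pm1}=7\pi^2/96\pm i\mathsf C/2$, while $|A_\zeta|\le\pi^2/24$ for all other $\zeta$. So the terms \eqref{eq:term} come from $B=A_{\pm1}$ alone, and each $T_r$ is a pure sinusoid. Thus each of the inequalities $e_\Z(n)>o_\Z(n)$ and $e_\Z(n)<o_\Z(n)$ holds for half of the integers $n$ in any arithmetic progression. The periodic sign pattern for partitions into odd parts therefore has no counterpart for all partitions.
\end{example}

\begin{thebibliography}{99}

\bibitem{AM} M. Aljanabi and K. Mondal, \emph{Quantum modularity and resurgence of the $q$-Pochhammer symbol}, arXiv:2611.36965.

\bibitem{AB} G. E. Andrews and D. M. Bressoud, \emph{Vanishing coefficients in infinite product expansions}, J. Austral. Math. Soc. Ser. A \textbf{27} (1979), 199--202.

\bibitem{Balser} W. Balser, \emph{From Divergent Power Series to Analytic Functions}, Lecture Notes in Math. 1582, Springer, 1994.

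\bibitem{BD} S. Bettin and S. Drappeau, \emph{Modularity and value distribution of quantum invariants of hyperbolic knots}, Math. Ann. \textbf{382} (2022).

\bibitem{BFG} W. Bridges, J. Franke, and T. Garnowski, \emph{Asymptotics for the twisted eta-product and applications to sign changes in partitions}, Res. Math. Sci. \textbf{9} (2022).

\bibitem{BCMO} K. Bringmann, W. Craig, J. Males, and K. Ono, \emph{Distributions on partitions arising from Hilbert schemes and hook lengths}, Forum Math. Sigma \textbf{10} (2022).

\bibitem{BM} K. Bringmann and J. Manschot, \emph{From sheaves on $\mathbb P^2$ to a generalization of the Rademacher expansion}, Amer. J. Math. \textbf{135} (2013).

\bibitem{Chern} S. Chern, \emph{Nonmodular infinite products and a conjecture of Seo and Yee}, arXiv:1912.10341.

\bibitem{CMM} V. Coll, A. Mayers, and N. Mayers, \emph{Statistics on integer partitions arising from seaweed algebras}, arXiv:1809.09271.

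\bibitem{Craig} W. Craig, \emph{Seaweed algebras and the index statistic for partitions}, arXiv preprint, December 2021.

\bibitem{Dan} T. Daniels, \emph{Legendre-signed partition numbers}, arXiv:2402.12466.

\bibitem{DK} V. Dergachev and A. Kirillov, \emph{Index of Lie algebras of seaweed type}, J. Lie Theory \textbf{10} (2000), 331--343.

\bibitem{Fad} L. D. Faddeev, \emph{Discrete Heisenberg--Weyl group and modular group}, Lett. Math. Phys. \textbf{34} (1995), 249--254.

\bibitem{FR} V. Fantini and C. Rella, \emph{Modular resurgence, $q$-Pochhammer symbols, and quantum operators from mirror curves}, arXiv:2506.08265.

\bibitem{FMRS} A. Folsom, J. Males, L. Rolen, and M. Storzer, \emph{Oscillating asymptotics for a Nahm-type sum and conjectures of Andrews}, arXiv preprint, 2023.

\bibitem{Gro} E. Grosswald, \emph{Some theorems concerning partitions}, Trans. Amer. Math. Soc. \textbf{89} (1958), 113--128.

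\bibitem{Hagis} P. Hagis, \emph{A problem on partitions with a prime modulus $p\ge3$}, Trans. Amer. Math. Soc. \textbf{102} (1962), 30--62.

\bibitem{HR} G. H. Hardy and S. Ramanujan, \emph{Asymptotic formulae in combinatory analysis}, Proc. London Math. Soc. (2) \textbf{17} (1918), 75--115.

\bibitem{Lehner} J. Lehner, \emph{A partition function connected with the modulus five}, Duke Math. J. \textbf{8} (1941), 631--655.

\bibitem{Liv} J. Livingood, \emph{A partition function with the prime modulus $P>3$}, Amer. J. Math. \textbf{67} (1945), 194--208.

\bibitem{LR} M. Loday-Richaud, \emph{Divergent Series, Summability and Resurgence II}, Lecture Notes in Math. 2154, Springer, 2016.

\bibitem{Mei} G. Meinardus, \emph{Asymptotische Aussagen \"uber Partitionen}, Math. Z. \textbf{59} (1954), 388--398.

\bibitem{Rad} H. Rademacher, \emph{On the partition function $p(n)$}, Proc. London Math. Soc. (2) \textbf{43} (1937), 241--254.

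\bibitem{RS} B. Richmond and G. Szekeres, \emph{The Taylor coefficients of certain infinite products}, Acta Sci. Math. (Szeged) \textbf{40} (1978), 347--369.

\bibitem{SY} S. Seo and A. J. Yee, \emph{Index of seaweed algebras and integer partitions}, arXiv:1910.14369.

\end{thebibliography}

\end{document}
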